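\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\eps}{\varepsilon}

\title{Optimal packings of Hamilton cycles\\ throughout the random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that asymptotically almost surely every graph $G$ in the random graph process on $n$ vertices contains $\lfloor \delta(G)/2 \rfloor$ edge-disjoint Hamilton cycles and, if $\delta(G)$ is odd, a further matching of size $\lfloor n/2 \rfloor$. In particular, for all $k$ at once, $k$ edge-disjoint Hamilton cycles appear exactly when the minimum degree reaches $2k$. This answers a question of K\"uhn and Osthus.
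\end{abstract}

\section{Introduction}

The random graph process $\tG_0 \subseteq \tG_1 \subseteq \ldots \subseteq \tG_{\binom n2}$ starts from $n$ isolated vertices and inserts the edges of $K_n$ one at a time, in a uniformly random order. Write $\tau_j$ for the first time at which the minimum degree equals $j$. A classical theorem of Bollob\'as~\cite{Bo84} and of Ajtai, Koml\'os, and Szemer\'edi~\cite{AjKoSz} says that asymptotically almost surely (a.a.s.) the process becomes Hamiltonian exactly at time $\tau_2$.

The minimum degree also limits the number of edge-disjoint Hamilton cycles. We say that an $n$-vertex graph $G$ has \emph{property $\cH$} if it contains $\lfloor \delta(G)/2 \rfloor$ edge-disjoint Hamilton cycles and, when $\delta(G)$ is odd, a matching of size $\lfloor n/2 \rfloor$ that shares no edge with them. Frieze and Krivelevich~\cite{FrKr08} conjectured that for every $p = p(n)$, the binomial random graph $G \sim G(n,p)$ a.a.s.~has $\lfloor \delta(G)/2 \rfloor$ edge-disjoint Hamilton cycles. This was proved by Krivelevich and Samotij~\cite{KrSa} for $\log n/n \leq p \leq n^{-1+\eps}$, by Knox, K\"uhn, and Osthus~\cite{KnKuOs} for $\log^{50} n/n \leq p \leq 1 - n^{-1/4}\log^9 n$, and by K\"uhn and Osthus~\cite{KuOs14} for $p \geq 2/3$.

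These theorems describe the process at a typical moment. Since $\cH$ is not monotone, they leave open what happens at the moments $\tau_j$, when the process has had the least time to catch up with its minimum degree. K\"uhn and Osthus~\cite{KuOsICM} asked for a hitting time version; see also~\cite{CoEsGiKuOs, Fr}. The strongest form of this question is the following.

\begin{question}
  \label{q:main}
  Is it true that a.a.s.~$\tG_t$ has property $\cH$ for every $t$?
\end{question}

So far, only the beginning of the process has been understood. Bollob\'as and Frieze~\cite{BoFr} showed that for every fixed $j$, a.a.s.~$\tG_{\tau_j}$ has property $\cH$. Alon and Krivelevich~\cite{AlKr} remarked that their proof gives $k$ edge-disjoint Hamilton cycles at time $\tau_{2k}$ whenever $k = o(\log\log n)$. To our knowledge, the best result is that of Chen, Chen, Im, and Wang~\cite{ChChImWa}, who reached $k \leq c\log n$ for a small constant $c$. (The last two papers also treat host graphs other than $K_n$.) For fixed $k$, a strengthening in a different direction was found by Glock, Lichev, and Sgueglia~\cite{GlLiSg}.

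We answer Question~\ref{q:main} in full.

\begin{thm}
  \label{thm:main}
  A.a.s.~$\tG_t$ has property $\cH$ for every $t$ with $0 \leq t \leq \binom n2$. In particular, a.a.s.~$\tG_{\tau_{2k}}$ contains $k$ edge-disjoint Hamilton cycles for every $k \leq (n-1)/2$.
\end{thm}

As $G(n,p)$ is the process stopped at an independent random time, Theorem~\ref{thm:main} contains the main theorem of~\cite{KrSa} and the other cases of the Frieze--Krivelevich conjecture. For even $n$, it also gives $\delta(\tG_t)$ edge-disjoint perfect matchings at all times. The analogous statement for covers by $\lceil \Delta/2 \rceil$ Hamilton cycles is false, since for odd $n$ the graph $K_n$ minus an edge has no such cover; see~\cite{DrKr}.

Theorem~\ref{thm:main} will follow from a bound on the probability of failure in $G(n,p)$ that is strong enough to be summed over all times.

\begin{thm}
  \label{thm:quant}
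  For every $\theta > 0$ there is a $D$ such that the following holds for all large $n$ and all $p \in [0,1]$. The probability that $G \sim G(n,p)$ satisfies $\delta(G) \geq D$ but does not have property $\cH$ is at most $n^{-\theta}$.
\end{thm}

The frame of our proof comes from~\cite{KrSa}. We put aside a random graph of average degree of order $\sqrt{np\log n}$, single out the vertices of small degree, find edge-disjoint spanning collections of paths, and complete these to Hamilton cycles by P\'osa rotations~\cite{Po} and sprinkling. The observation that whatever is left of the graph expands small sets is also taken from there. Packing the cycles in successive rounds is an idea used in~\cite{KnKuOs}, and vertices of small degree are replaced by forced edges in, for example,~\cite{ChChImWa}. Our paths are supplied by a theorem of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser~\cite{ChDrGiHuMiMu}. For $p$ bounded away from zero, we follow~\cite{KuOs14} in combining Tutte's theorem with the Hamilton decomposition theorem for robust expanders.

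The main new ingredient is a completion lemma (Lemma~\ref{lemma:complete}) that spends only three random edges per path, fails with exponentially small probability, and works for all $p$ up to a constant. Two applications of it suffice, and no assumption is needed on the gap between the two smallest degrees.

Section~\ref{sec:prelim} contains our tools: large deviation bounds (Section~\ref{sec:dev}), estimates on the minimum degree (Section~\ref{sec:mindeg}), and results on regular subgraphs (Section~\ref{sec:factors}) and linear forests (Section~\ref{sec:forests}). Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:outline} outlines the argument.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

For disjoint vertex sets $X$ and $Y$ of a graph $G$, we write $e_G(X)$ for the number of edges inside $X$ and $e_G(X,Y)$ for the number of edges between $X$ and $Y$. The graph $G - X$ is obtained by deleting the vertices of $X$, and $G \setminus H$ by deleting the edges of $H$. A \emph{linear forest} is a graph whose components are paths, single vertices being allowed. The number of components of $F$ is $\comp(F)$. Logarithms are natural, $n$ is always large, and asymptotic statements are uniform in $p$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. Throughout the paper,
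\[
\eps = 10^{-3}, \qquad K = \log\log n, \qquad s = \sqrt{np\log n}.
\]

\subsection{Large deviations}
\label{sec:dev}

The following bounds are standard; see~\cite[Chapter~2]{JaLuRu}.

\begin{lemma}
  \label{lemma:chernoff}
  Let $X$ be a sum of independent random variables with values in $[0,2]$, let $\mu = \Ex X$, and let $t > 0$. Then $P(|X - \mu| \geq t) \leq 2\exp(-t^2/(4\mu + 2t))$. If $X$ is binomial, then also $P(X \leq \mu - t) \leq \exp(-t^2/(2\mu))$ and $P(X \geq t) \leq (e\mu/t)^t$.
\end{lemma}

To count vertices of given degrees we use Finner's inequality~\cite{Fi}, in the spirit of~\cite{GaLoSaSr}. It says that if $f_1, \ldots, f_n$ are nonnegative functions of independent random variables, and each variable enters at most two of the functions, then $\Ex \prod_i f_i \leq \prod_i (\Ex f_i^2)^{1/2}$.

\begin{lemma}
  \label{lemma:finner}
  Let $I$ be a set of integers and let $\pi = P(\Bin(n-1,p) \in I)$. The number $Z$ of vertices of $G(n,p)$ with degree in $I$ satisfies $P(Z = 0) \leq e^{-\pi n/2}$ and $P(Z \geq 3\pi n + t) \leq 2^{-t}$ for all $t > 0$.
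\end{lemma}
\begin{proof}
  Each pair of vertices affects two degrees. Finner's inequality therefore gives $P(Z = 0) \leq (1-\pi)^{n/2}$ and $\Ex 2^Z \leq (1+3\pi)^{n/2} \leq 2^{3\pi n}$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}
  \label{lemma:edges}
  Let $np \geq (\log n)/2$ and let $a = \Omega(\log n)$. Then w.o.p.~$G(n,p)$ has the following properties.
  \begin{enumerate}[(i)]
  \item Every vertex $v$ satisfies $|\deg(v) - np| \leq Ks$.
  \item All disjoint sets $X$ and $Y$ satisfy $\big|e(X,Y) - p|X||Y|\big| \leq Ks(|X|+|Y|)$ and $\big|e(X) - p|X|^2/2\big| \leq Ks|X|$.
  \item $\sum_v |\deg(v) - np| \leq 21n\sqrt{np}$.
  \item Every nonempty set $W$ with $|W| \leq 3a/(Kp)$ satisfies $e(W) < a|W|/8$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Lemma~\ref{lemma:chernoff}, a binomial variable with mean at most $npx$, where $x \geq 1$, deviates from its mean by $Ksx/2$ with probability at most $\exp(-\Omega(Kx\log n))$. There are at most $(2n)^x$ pairs $X,Y$ with $|X|+|Y| = x$, so (i) and (ii) follow from the union bound. For a fixed set $X$, the sum $\sum_{v \in X}\deg(v)$ deviates from its mean by $10n\sqrt{np}$ with probability at most $2e^{-20n}$. Hence w.o.p.~this happens for no $X$. Taking for $X$ the vertices of degree above $(n-1)p$, and then the remaining vertices, we get (iii). Finally, a set $W$ as in (iv) has $\Ex e(W) \leq 3a|W|/(2K)$, so it violates (iv) with probability at most $(12e/K)^{a|W|/8} = n^{-\omega(1)|W|}$.
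\end{proof}

\subsection{The minimum degree}
\label{sec:mindeg}

Let $b(i) = P(\Bin(n-1,p) = i)$ and $B(i) = P(\Bin(n-1,p) \leq i)$, and define
\[
\ell = \min\{ i \colon B(i) \geq n^{-0.99} \}.
\]
By Lemma~\ref{lemma:finner}, w.o.p.~$\delta(G(n,p)) \leq \ell$. The next lemma adapts a computation from~\cite{KrSa}. It shows that degrees close to $\ell$ remain rare after a slight decrease of $p$.

\begin{lemma}
  \label{lemma:tail}
  There are absolute constants $\alpha, \beta \in (0, 1/100)$ with the following property. If $p \leq \eps$ and $\ell \geq 1$, then $np \geq 0.98\log n$, and $p_0 = p - \beta s/n$ satisfies
  \[
  P(\Bin(n-1,p_0) \leq \ell + \alpha s) \leq n^{-0.95}.
  \]
\end{lemma}
\begin{proof}
  As $(1-p)^{n-1} = b(0) \leq B(\ell-1) < n^{-0.99}$, we have $np \geq 0.98\log n$. Let $\alpha$ be small and let $j = \lceil 2\alpha s \rceil + 1 \leq 3\alpha s$. We first show that $B(\ell-1+j) \leq n^{-0.97}$, using the identity
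  \[
  \frac{b(i)}{b(i-1)} = \frac{(n-i)p}{i(1-p)} = 1 + \frac{np-i}{i(1-p)}.
  \]

  \noindent{\bf Case 1.} $np \leq 100\log n$. The ratio is at most $2np/i$, and $j \leq 2np$. Thus for $i \geq 0$ and $0 \leq h \leq j$,
  \[
  \frac{b(i+h)}{b(i)} \leq \frac{(2np)^j}{j!} \leq \left(\frac{2enp}{j}\right)^j \leq \left(\frac{10e}{\alpha}\right)^{30\alpha\log n} \leq n^{0.01}.
  \]
  Hence $B(\ell-1+j) \leq n^{0.01}\big(jb(0) + B(\ell-1)\big) \leq n^{-0.97}$.

  \medskip
  \noindent{\bf Case 2.} $np > 100\log n$. Now $s \leq np/10$, and the ratio is at most $\exp(5s/(np))$ for all $i \geq np - 3s$. So every $h \geq np - 2s$ satisfies $b(h) \leq n^{15\alpha}b(h-j) \leq n^{0.01}b(h-j)$. The values below $np - 2s$ have total probability at most $1/n$, by Lemma~\ref{lemma:chernoff}. Hence $B(\ell-1+j) \leq 1/n + n^{0.01}B(\ell-1) \leq n^{-0.97}$.

  \medskip
  A $\Bin(n-1,p)$ variable can be written as the sum of a $\Bin(n-1,p_0)$ variable and a (dependent) $\Bin(n-1,p-p_0)$ variable. The probability in the statement is therefore at most
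  \[
  B(\ell-1+j) + P(\Bin(n-1,p-p_0) \geq \alpha s) \leq n^{-0.97} + (e\beta/\alpha)^{\alpha s}.
  \]
  Since $s \geq 0.98\log n$, the last term is at most $1/n$ if $\beta$ is small enough in terms of $\alpha$.
\end{proof}

For large $p$ we need a different estimate, which remains valid when only a few edges are missing.

\begin{lemma}
  \label{lemma:dense-degrees}
  If $p \geq \eps$, then w.o.p.~all but at most $\eps n/8$ vertices $v$ of $G \sim G(n,p)$ satisfy $\deg(v) - \delta(G) \geq (\Delta(G) - \delta(G))/\log^2 n$.
\end{lemma}
\begin{proof}
  Let $\mu = (n-1)p$ and $\zeta^2 = (n-1)p(1-p)$. If $\zeta^2 \leq \eps^2/100$, then $P(\deg(v) < n-1) \leq (n-1)(1-p) \leq \eps/100$. By Lemma~\ref{lemma:finner}, w.o.p.~all but $\eps n/8$ vertices have degree $n-1$, and we are done.

  Suppose that $\zeta^2 > \eps^2/100$ and let $A = 6/\sqrt{\eps}$. By Chebyshev's inequality and Lemma~\ref{lemma:finner}, w.o.p.~at most $\eps n/8$ vertices have degree below $\mu - A\zeta$. Along any sequence of such pairs $(n,p)$ with $n \to \infty$, there is a subsequence on which $(\deg(v) - \mu)/\zeta$ converges in distribution. The limit is standard normal if $\zeta \to \infty$, and is the negative of a standardized Poisson variable otherwise. Both laws are unbounded from below, so $P(\deg(v) \leq \mu - (A+1)\zeta)$ is bounded away from zero. By Lemma~\ref{lemma:finner}, w.o.p.~$\delta(G) \leq \mu - (A+1)\zeta$, and then all but $\eps n/8$ vertices satisfy $\deg(v) - \delta(G) \geq \zeta$. Finally, degrees in the complement of $G$ have mean at most $\zeta^2/\eps$, so Lemma~\ref{lemma:chernoff} shows that w.o.p.~$\Delta(G) - \delta(G) \leq \zeta\log^2 n$.
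\end{proof}

\subsection{Regular and almost regular subgraphs}
\label{sec:factors}

Let $H$ be a graph and let $r$ be a positive integer. Put $w(v) = \deg_H(v) - r$ and $w(X) = \sum_{v \in X} w(v)$. For disjoint sets $X$ and $Y$, let
\[
\eta(X,Y) = r|Y| - r|X| + \sum_{x \in X}\deg_{H-Y}(x) = w(X) - w(Y) + \sum_{y \in Y}\deg_{H-X}(y).
\]
We use the following consequence of the defect form of Tutte's factor theorem.

\begin{thm}[{see~\cite[Theorem~33.1]{Sc}}]
  \label{thm:tutte}
  Let $H$ have $N$ vertices. If $\eta(X,Y) \geq \comp(H - X - Y) - t$ for all disjoint $X$ and $Y$, then $H$ has a subgraph with maximum degree at most $r$ and at least $(rN - t)/2$ edges.
\end{thm}

\begin{lemma}
  \label{lemma:factor}
  Let $H$ be a graph on $N$ vertices such that $w_0 \leq \deg_H(v) - r \leq \kappa w_0$ for all $v$, where $w_0 > 0$. Let $\rho, \lambda > 0$. Suppose that $H$ has a spanning subgraph $Q$ with $\delta(Q) \geq \rho N - \lambda$ and $e_Q(X,Y) \leq \rho|X||Y| + \lambda(|X|+|Y|)$ for all disjoint $X$ and $Y$. If
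  \begin{equation}
    \label{eq:factor}
    \frac{\rho N}{\kappa+1} \geq \kappa w_0 + (\kappa+2)\lambda,
  \end{equation}
  then $H$ has a subgraph with maximum degree at most $r$ and at least $(r-1)N/2$ edges.
\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:tutte} with $t = N$, it is enough to show that $\eta(X,Y) \geq 0$. If $|X| \geq \kappa|Y|$, then already $w(X) \geq w(Y)$. Otherwise $|X| < \kappa(N - |X|)$, so $N - |X| > N/(\kappa+1)$, and
  \[
  \sum_{y \in Y}\deg_{Q-X}(y) \geq |Y|\big(\rho N - \lambda - \rho|X| - (\kappa+1)\lambda\big) \geq \kappa w_0|Y| \geq w(Y). \qedhere
  \]
\end{proof}

An $n$-vertex graph is a \emph{robust $(\nu,\tau)$-expander} if for every set $X$ with $\tau n \leq |X| \leq (1-\tau)n$, at least $|X| + \nu n$ vertices have at least $\nu n$ neighbors in $X$.

\begin{thm}[{K\"uhn and Osthus~\cite[Theorem~1.2]{KuOs14}}]
  \label{thm:KO}
  For every $\gamma > 0$ there is a $\tau > 0$ such that for every $\nu > 0$ and all large $n$, the following holds. If $r \geq \gamma n$ is even, then every $r$-regular robust $(\nu,\tau)$-expander on $n$ vertices decomposes into Hamilton cycles.
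\end{thm}

\subsection{Linear forests}
\label{sec:forests}

\begin{thm}[{Christoph et al.~\cite[Theorem~1.4]{ChDrGiHuMiMu}}]
  \label{thm:forest}
  Every $r$-regular graph on $N$ vertices has a spanning linear forest with at most $2N/(r+1)$ components.
\end{thm}

As in~\cite{ChDrGiHuMiMu}, we remove such forests repeatedly. We only need to control their total number of components, and it will be important that this number is smaller if we stop early.

\begin{lemma}
  \label{lemma:forests}
  Let $H$ be a graph on $N$ vertices and let $k, r$ be positive integers with $\Delta(H) \leq r$ and $2k \leq r$. Then $H$ contains edge-disjoint spanning linear forests $F_1, \ldots, F_k$ with
  \[
  \sum_{i=1}^k \comp(F_i) \leq \frac{rN}{2} - e(H) + 2N\log\frac{r+1}{r-2k+1}.
  \]
\end{lemma}
\begin{proof}
  Take $2r$ disjoint copies of $H$ and, for each vertex $v$, place an $(r - \deg_H(v))$-regular graph on the copies of $v$. The result is $r$-regular. Let $F'$ be the forest that Theorem~\ref{thm:forest} finds in it. The numbers $2 - \deg_{F'}(v)$ sum to $2\,\comp(F')$, so their sum over some copy of $H$ is at most $4N/(r+1)$. Let $F_1$ be the restriction of $F'$ to this copy. Every vertex $v$ of the copy has degree at most $r - \deg_{F'}(v)$ in $H \setminus F_1$. We can thus reduce the maximum degree of $H \setminus F_1$ to at most $r-2$ by discarding at most $4N/(r+1)$ edges.

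  Repeat this with $r-2, r-4, \ldots$ in place of $r$ until $k$ forests have been found. The number of discarded edges is at most
  \[
  \sum_{i=0}^{k-1}\frac{4N}{r-2i+1} \leq 2N\log\frac{r+1}{r-2k+1},
  \]
  and at most $(r-2k)N/2$ edges remain. All other edges of $H$ lie in the forests, and $\sum_i \comp(F_i) = kN - \sum_i e(F_i)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:quant}}
\label{sec:proof}

We first derive Theorem~\ref{thm:main} from Theorem~\ref{thm:quant}. Let $D$ correspond to $\theta = 5$. Fix $t$ and let $p = t/\binom n2$. The most likely number of edges of $G(n,p)$ is $t$, so this number has probability at least $n^{-2}$. Conditioned on it, $G(n,p)$ is distributed as $\tG_t$. Hence the probability that $\delta(\tG_t) \geq D$ and $\cH$ fails for $\tG_t$ is at most $n^{-3}$, and a.a.s.~this happens for no $t$. By the theorem of Bollob\'as and Frieze~\cite{BoFr} quoted in the introduction, a.a.s.~$\tG_{\tau_j}$ has property $\cH$ for all $1 \leq j < D$. The same is then true of every $\tG_t$ with minimum degree $j$, as it contains $\tG_{\tau_j}$. For minimum degree zero there is nothing to prove.

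The rest of the paper is devoted to Theorem~\ref{thm:quant}.

\subsection{Outline}
\label{sec:outline}

Suppose first that $p \leq \eps$. Outside a small set $S$, all degrees exceed $\delta(G)$ by $\Omega(s)$. Consider $k$ edge-disjoint spanning linear forests with $T$ components in total, in a subgraph of $G$ of minimum degree $2k + a$. In Section~\ref{sec:complete} we show that a fresh random graph of average degree $d$ completes them to Hamilton cycles as long as $T$ is small compared with $ad/(Kp)$. For an optimal packing, $a$ and $d$ can only be of order $s$, so we need $T \ll n\log n/K$. Lemma~\ref{lemma:forests} gives $T$ of order $n\log(np/s)$, which is too large when $np$ is a power of $n$. We therefore work in two rounds.

\medskip
\noindent
{\bf Round I.} In Section~\ref{sec:round1} we find all but $O(K^3s)$ of the cycles. Here we can take $a = d = K^3s$, so $T = O(n\log n)$ is affordable. These cycles avoid a random graph $Q$ of average degree $K^3s$. This round is skipped if $np \leq \log^{3/2}n$.

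\medskip
\noindent
{\bf Round II.} In Section~\ref{sec:small} we distribute the edges at $S$ among the remaining cycles. In Section~\ref{sec:round2} we use $Q$ to find an almost regular subgraph in the rest of the graph, whatever the outcome of Round~I. Its degree is only $O(K^3s)$, and we stop removing forests while the degree is still $\Omega(s)$. This gives $T = O(n\log K)$, which is small enough.

\medskip
The case $p \geq \eps$ is treated in Section~\ref{sec:dense}.

\subsection{Completing linear forests to Hamilton cycles}
\label{sec:complete}

In the next lemma, $L_i$ is a set of pairs that the $i$th cycle is forced to use. These pairs need not be edges of any of the other graphs.

\begin{lemma}
  \label{lemma:complete}
  Let $H \subseteq \Gamma$ be graphs on a set $U$ of $N$ vertices. Let $k, m, T$ be positive integers, let $a > 0$, and let $0 < \rho \leq 1$. For $1 \leq i \leq k$, let $L_i$ be a linear forest on a (possibly empty) set $Z_i \subseteq U$. Assume that
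  \begin{enumerate}[(a)]
  \item $\Delta(\Gamma) \leq N/100$ and $\delta(H) \geq 2k + a$;
  \item $m \leq N/100$, and $e_H(W) < a|W|/8$ whenever $1 \leq |W| \leq 3m$;
  \item for each $i$, $|Z_i| \leq N/100$ and every vertex has at most $a/4$ $H$-neighbors in $Z_i$;
  \item $H$ contains edge-disjoint spanning linear forests $F_1, \ldots, F_k$ such that $\sum_i (\comp(F_i) + 2|Z_i|) \leq T$;
  \item $N \leq T \leq \rho mN/1000$.
  \end{enumerate}
  Let $R$ contain each pair of $U$ outside $\Gamma$ independently with probability at least $\rho$. Then with probability $1 - e^{-\Omega(N)}$, the complete graph on $U$ has Hamilton cycles $C_1, \ldots, C_k$ such that $L_i \subseteq C_i$ and the graphs $C_i \setminus L_i$ are edge-disjoint subgraphs of $H \cup R$.
\end{lemma}
\begin{proof}
  We may assume that $R = R_0 \cup R_1 \cup \ldots \cup R_{2T}$, where the $R_j$ are independent random subgraphs of the complement of $\Gamma$, with edge probability $\rho/2$ for $j = 0$ and $\rho/(4T)$ for $j \geq 1$. If $X$ and $Y$ are disjoint, $|X| = m$, and $|Y| \geq N/4$, then $\Ex e_{R_0}(X,Y) \geq 0.12\rho mN \geq 120T$. By Lemma~\ref{lemma:chernoff} and the union bound, with probability at least $1 - 3^Ne^{-15N}$,
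  \begin{equation}
    \label{eq:R0}
    e_{R_0}(X,Y) > 3T \quad \text{for all such $X$ and $Y$.}
  \end{equation}
  Fix an $R_0$ with this property.

  We maintain Hamilton cycles $C_i \supseteq L_i$ of the complete graph on $U$, in which every edge of $C_i \setminus L_i$ is labeled \emph{real} or \emph{fake}. Real edges belong to $H \cup R$, and no pair is real in two cycles. To start, delete from $F_i$ the edges that meet $Z_i$, declare the remaining ones real, add $L_i$, and link the resulting paths into a cycle with fake edges. By (d), there are at most $T$ fake edges in total.

  We now expose $R_1, \ldots, R_{2T}$ in turn. In a \emph{successful} step, the number of fake edges will decrease and the number of real edges outside $H$ will grow by at most three. In any other step nothing changes. Thus there are never more than $3T$ real edges outside $H$.

  Suppose that before some step, $C_i$ has a fake edge. Call an edge of $H \cup R_0$ \emph{free} if it is not real in any other cycle. Recall that for a Hamilton path $v_1 \ldots v_N$ and $h \leq N-2$, the \emph{rotation} with \emph{pivot} $v_h$ adds the edge $v_hv_N$ and deletes $v_hv_{h+1}$. It keeps the end $v_1$ and creates the new end $v_{h+1}$.

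  \begin{claim}
    \label{claim:rotate}
    Let $P \supseteq L_i$ be a Hamilton path of the complete graph on $U$ with ends $x$ and $y$. There are at least $N/4$ vertices $x'$ for which rotations turn $P$ into a Hamilton path from $y$ to $x'$ that contains $L_i$. Moreover, these rotations add only free edges, at most one of which lies outside $H$.
  \end{claim}
  \begin{proof}[Proof of Claim~\ref{claim:rotate}]
    We grow a set $X$, together with a path $P_u \supseteq L_i$ from $y$ to each $u \in X$, starting with $X = \{x\}$ and $P_x = P$. Let $W$ consist of the current set $X$ and the $P$-neighbors of its vertices, so that $|W| \leq 3|X|$. We maintain the property that every vertex outside $W$ has the same neighbors on each $P_u$ as on $P$.

    Suppose that $uz$ is a free edge with $u \in X$ and $z \notin W \cup Z_i$. The neighbors of $z$ on $P_u$ are its $P$-neighbors, and these lie outside $X$. So we can rotate $P_u$ with pivot $z$, and the new end $z'$ is a $P$-neighbor of $z$ outside $X$. No edge of $L_i$ is deleted, because $z \notin Z_i$. Only $u$, $z$, and $z'$ change their neighbors, so the property is preserved if we add $z'$ to $X$.

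    As long as $|X| < m$, such an edge $uz$ exists in $H$. Indeed, by (a) and (c), each $u \in X$ has at least $3a/4$ free $H$-edges to vertices outside $Z_i$. If they all ended in $W$, we would have $e_H(W) \geq 3a|X|/8 \geq a|W|/8$, contrary to (b). We thus reach $|X| = m$ using only edges of $H$.

    Let $Y$ be the set of vertices outside $X$ with no free $R_0$-edge to $X$. Each $R_0$-edge between $X$ and $Y$ is a real edge outside $H$, so~\eqref{eq:R0} gives $|Y| < N/4$. Hence at least $N/2$ vertices $z$ lie outside $W \cup Z_i \cup Y$. Each of them is the pivot of one further rotation, whose new end is a $P$-neighbor of $z$. A vertex has at most two $P$-neighbors, so we obtain at least $N/4$ distinct ends.
  \end{proof}

  Delete a fake edge from $C_i$ and apply the claim to the resulting path. Then apply it to each of the paths obtained, with the roles of the two ends exchanged. This yields at least $N^2/32$ unordered pairs, each being the pair of ends of a Hamilton path containing $L_i$. At most $N^2/200$ of these pairs lie in $\Gamma$, and at most $3T \leq N^2/10^4$ others are real in some cycle. At least $N^2/50$ pairs remain, and they do not depend on the graph $R_j$ about to be exposed. By (b) and (e), the probability that $R_j$ contains none of them is at most $\exp(-\rho N^2/(200T)) \leq 1/10$.

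  If $R_j$ contains one of these pairs, we use it to close the corresponding path and take this cycle as the new $C_i$. The closing edge and the edges added by rotations are declared real, and all other edges keep their labels. This step is successful.

  So while a fake edge is present, each step is successful with conditional probability at least $9/10$. With probability $1 - e^{-\Omega(T)}$, no fake edge survives the $2T$ steps.
\end{proof}

\subsection{The first round}
\label{sec:round1}

Until the end of Section~\ref{sec:round2}, we assume that $p \leq \eps$. If $\ell = 0$, then w.o.p.~$\delta(G) = 0$, so we also assume that $\ell \geq 1$. Let $\alpha$, $\beta$, and $p_0 = p - \beta s/n$ be as in Lemma~\ref{lemma:tail}. Give the pairs of the vertex set $V$ independent uniform labels from $[0,1]$. Let $G$ and $G_0$ consist of the pairs with labels at most $p$ and at most $p_0$, respectively.

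If $np \leq \log^{3/2}n$, we set $k_1 = 0$ and do nothing in this round. Otherwise, let
\[
q = K^3s, \qquad p_1 = p_0 - 2q/n, \qquad k_1 = \lfloor np_1/2 - q \rfloor.
\]
Note that $q = o(np)$ and
\begin{equation}
  \label{eq:k1}
  np - 2k_1 = (4+o(1))q.
\end{equation}
Split $G_0$ into the graphs $G_1$, $Q$, and $R'$ formed by the pairs with labels in $[0,p_1]$, $(p_1, p_1 + q/n]$, and $(p_1 + q/n, p_0]$, respectively.

\begin{lemma}
  \label{lemma:round1}
  If $np > \log^{3/2}n$, then w.o.p.~$G_0 \setminus Q$ contains $k_1$ edge-disjoint Hamilton cycles.
\end{lemma}
\begin{proof}
  Expose $G_1$ and $Q$. By Lemma~\ref{lemma:edges}, we may assume that $G_1$ satisfies the hypotheses of Lemma~\ref{lemma:factor}, serving as its own spanning subgraph, with
  \[
  r = \lfloor np_1 - 2Ks \rfloor, \quad w_0 = \lambda = Ks, \quad \kappa = 4, \quad \rho = p_1.
  \]
  Here~\eqref{eq:factor} holds because $Ks = o(np_1)$. Since $2k_1 \leq r$, Lemmas~\ref{lemma:factor} and~\ref{lemma:forests} give $k_1$ edge-disjoint spanning linear forests in $G_1$ with at most $T = \lceil 3n\log n \rceil$ components in total.

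  Apply Lemma~\ref{lemma:complete} with $H = G_1$, $\Gamma = G_1 \cup Q$, $R = R'$, $k = k_1$, empty sets $Z_i$, and
  \[
  a = q, \qquad m = \lfloor q/(Kp) \rfloor, \qquad \rho = q/n.
  \]
  Conditions (a) and (b) hold w.o.p., by Lemma~\ref{lemma:edges}~(i) and~(iv). Condition (e) holds because $\rho mn = (1-o(1))K^5n\log n$.
\end{proof}

\subsection{Vertices of small degree}
\label{sec:small}

Let
\[
S = \{v \in V \colon \deg_{G_0}(v) \leq \ell + \alpha s\}, \qquad U = V \setminus S, \qquad N = |U|.
\]
Set $\sigma = \lceil 3\theta + 6 \rceil$ if $np \leq n^{0.3}$, and $\sigma = \lceil n^{0.06} \rceil$ otherwise. In both cases $K\sigma = o(s)$. We will prove Theorem~\ref{thm:quant} with $D = 5\lceil 3\theta + 6 \rceil$.

\begin{lemma}
  \label{lemma:S}
  With probability $1 - O(n^{-\theta-1})$, we have $|S| \leq n^{0.06}$ and every vertex is within distance two in $G$ of at most $\sigma$ vertices of $S$ (itself included).
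\end{lemma}
\begin{proof}
  The bound on $|S|$ holds w.o.p., by Lemmas~\ref{lemma:finner} and~\ref{lemma:tail}. It implies the second assertion if $np > n^{0.3}$, so let $np \leq n^{0.3}$. If the second assertion fails, then $G$ contains a tree with $j \leq 2\sigma$ edges and $\sigma$ marked vertices that lie in $S$. There are $O(n^{j+1})$ marked trees with $j$ edges in $K_n$, and each is present with probability $p^j$. Each marked vertex must have at most $\ell + \alpha s$ neighbors in $G_0$ outside the tree. These events are independent of each other and of the edges of the tree. By Lemma~\ref{lemma:tail}, each has probability at most $(1-p_0)^{-j}n^{-0.95} \leq 2n^{-0.95}$. The probability of failure is thus $O(n^{1 + 0.6\sigma - 0.95\sigma}) = O(n^{-\theta-1})$.
\end{proof}

Let $G^*$ consist of $G_0$ and all edges of $G$ that meet $S$. We condition on the edges of $G_0$ with their labels, and on $G^*$. Each pair inside $U$ that is not in $G_0$ then still belongs to $G$ independently with probability at least $\beta s/n$.

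If $\delta(G^*) \leq \ell$, then the minimum degree of both $G^*$ and $G$ is attained in $S$, and so $\delta(G) = \delta(G^*)$. Hence, by Lemmas~\ref{lemma:finner}, \ref{lemma:edges}, \ref{lemma:round1}, and~\ref{lemma:S}, with probability $1 - O(n^{-\theta-1})$ the exposed graphs have the following properties.
\begin{enumerate}[(P1)]
\item $\delta(G^*) \leq \ell$, and all degrees of $G^*$ are within $Ks$ of $np$.
\item $|S| \leq n^{0.06}$, and every vertex is within distance two in $G^*$ of at most $\sigma$ vertices of $S$.
\item $\sum_v |\deg_{G_0}(v) - np_0| \leq 21n\sqrt{np}$, and $G_0$ satisfies the assertion of Lemma~\ref{lemma:edges}~(iv) with $a = \alpha s/2$.
\item If $np > \log^{3/2}n$, then $Q$ satisfies Lemma~\ref{lemma:edges}~(i) and~(ii) for the edge probability $q/n$, and $G_0 \setminus Q$ contains $k_1$ edge-disjoint Hamilton cycles.
\end{enumerate}
Assume (P1)--(P4) and $\delta(G) = \delta(G^*) \geq D$. It suffices to show that $G$ has property $\cH$ with conditional probability $1 - e^{-\Omega(n)}$.

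Let $G'$ be obtained from $G^*$ by deleting the $k_1$ cycles of the first round, and let
\[
\delta' = \delta(G') = \delta(G) - 2k_1, \qquad k' = \lfloor \delta'/2 \rfloor, \qquad k = \lceil \delta'/2 \rceil.
\]
If $np > \log^{3/2}n$, then $\delta' = (4+o(1))q$ by~\eqref{eq:k1} and (P1). Otherwise $\delta' \geq D = 5\sigma$. So in both cases $\delta' \geq 5\sigma$ and $k' \geq 2\sigma$.

\begin{lemma}
  \label{lemma:cover-S}
  The graph $G'$ has edge-disjoint subgraphs $J_1, \ldots, J_k$ as follows. For $i \leq k'$, the graph $J_i$ is a union of vertex-disjoint paths with ends in $U$, whose set of interior vertices is $S$. If $k > k'$, then $J_k$ is a matching between $S$ and $U$ that covers $S$.
\end{lemma}
\begin{proof}
  By (P2), $\Delta(G'[S]) \leq \sigma - 1$. By Vizing's theorem, $G'[S]$ splits into $\sigma$ matchings. For $i = 1, \ldots, \sigma$, we extend the $i$th matching to $J_i$ greedily. While some $v \in S$ has degree less than two in $J_i$, add an unused edge from $v$ to a vertex of $U$ that $J_i$ does not yet cover. This is possible: $v$ has more than $4\sigma$ edges to $U$, fewer than $2\sigma$ of them lie in earlier graphs, and by (P2) at most $2\sigma$ neighbors of $v$ in $U$ are covered by $J_i$. If $k > k'$, we choose $J_k$ greedily in the same way. At that point each $v \in S$ has at least $3\sigma$ unused edges to $U$, and at most $\sigma$ of them are ever blocked.

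  Every $v \in S$ now has at least $2(k' - \sigma)$ unused edges, all going to $U$. Keep exactly this many, and split $v$ into two vertices of degree $k' - \sigma$. In the resulting bipartite graph, the vertices of $U$ have degree at most $\sigma \leq k' - \sigma$. By K\H{o}nig's theorem, it splits into $k' - \sigma$ matchings, each covering all the split vertices. Undoing the splitting gives $J_{\sigma+1}, \ldots, J_{k'}$.

  In each $J_i$ with $i \leq k'$, the vertices of $S$ have degree two, those of $U$ have degree at most one, and $J_i[S]$ is a matching. Hence $J_i$ has the required form.
\end{proof}

Let $Z_i$ be the set of vertices of $U$ covered by $J_i$. For $i \leq k'$, let $L_i$ be the matching on $Z_i$ that joins the two ends of each path of $J_i$. If $k > k'$, let $L_k$ be any path with vertex set $Z_k$ in the complete graph on $U$. By (P2), for every $i$,
\begin{equation}
  \label{eq:Zi}
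  |Z_i| \leq 2n^{0.06}, \text{ and every vertex has at most $2\sigma$ $G'$-neighbors in $Z_i$.}
\end{equation}

\subsection{The second round}
\label{sec:round2}

Let $H = G'[U]$, which is a subgraph of $G_0$. Each vertex of $U$ has degree more than $\delta(G) + \alpha s$ in $G_0$ and has at most $\sigma$ neighbors in $S$. Together with (P1), this gives
\begin{equation}
  \label{eq:degH}
  2k + 0.9\alpha s \leq \deg_H(v) \leq 2k + 2Ks \quad \text{for all $v \in U$.}
\end{equation}

\begin{lemma}
  \label{lemma:round2}
  The graph $H$ contains $k$ edge-disjoint spanning linear forests with $O(n\log^{3/4}n)$ components in total.
\end{lemma}
\begin{proof}
  {\bf Case 1.} $np \leq \log^{3/2}n$. Let $r = \lceil np_0 \rceil$. Here $H = G_0[U]$, so (P2) and (P3) give
  \[
  \sum_{v \in U}|\deg_H(v) - r| = O(n\log^{3/4}n).
  \]
  In particular, $\delta(H) \leq r + o(s)$, and so $2k \leq r$ by~\eqref{eq:degH}. Deleting surplus edges at the vertices of degree above $r$ leaves a subgraph with maximum degree at most $r$ and $rN/2 - O(n\log^{3/4}n)$ edges. Apply Lemma~\ref{lemma:forests} to it, noting that $\log(r+1) = O(K)$.

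  \medskip
  \noindent{\bf Case 2.} $np > \log^{3/2}n$. Let $r = 2k + \lceil \alpha s/4 \rceil$. The cycles of the first round avoid $Q$, so $Q[U] \subseteq H$. By~\eqref{eq:degH}, (P2), and (P4), we may apply Lemma~\ref{lemma:factor} to $H$ and $Q[U]$ with
  \[
  w_0 = \alpha s/2, \quad \kappa = 4K/\alpha, \quad \rho = q/n, \quad \lambda = K\sqrt{q\log n} + \sigma,
  \]
  once we check~\eqref{eq:factor}. Its left side is $\Theta(K^2s)$. Since $s \geq \log^{5/4}n$, we have $K\lambda = o(s)$, so its right side is $O(Ks)$. Thus $H$ has a subgraph with maximum degree at most $r$ and at least $(r-1)N/2$ edges. As $r = O(K^3s)$ and $r - 2k \geq \alpha s/4$, Lemma~\ref{lemma:forests} gives $k$ forests with $O(n\log K)$ components in total.
\end{proof}

We now apply Lemma~\ref{lemma:complete} to $H$ and $L_1, \ldots, L_k$, with $\Gamma = G_0[U]$, $R = G[U] \setminus G_0$, and
\[
a = \alpha s/2, \qquad m = \lfloor a/(Kp) \rfloor, \qquad \rho = \beta s/n, \qquad T = \lceil n\log^{4/5}n \rceil.
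\]
Condition (a) follows from (P1) and~\eqref{eq:degH}, condition (b) from (P3), and condition (c) from~\eqref{eq:Zi}. Since $k = O(K^3s)$ or $k = O(\log^{3/2}n)$, we have $\sum_i |Z_i| = o(n)$, and (d) follows from Lemma~\ref{lemma:round2}. Finally, $\rho mN = \Theta(n\log n/K)$, which gives (e). So with probability $1 - e^{-\Omega(n)}$ we obtain cycles $C_1, \ldots, C_k$ as in that lemma.

For $i \leq k'$, replace each pair of $L_i$ in $C_i$ with the corresponding path of $J_i$. This produces a Hamilton cycle of $G$. If $\delta(G)$ is odd, then $k = k'+1$, and $C_k - Z_k$ is a path in $H \cup R$ that spans $U \setminus Z_k$. Every other edge of this path, together with $J_k$, forms a matching of size $\lfloor n/2 \rfloor$. These subgraphs are edge-disjoint from each other and from the cycles of the first round. Since $k_1 + k' = \lfloor \delta(G)/2 \rfloor$, the graph $G$ has property $\cH$. This proves Theorem~\ref{thm:quant} for $p \leq \eps$.

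\subsection{The dense case}
\label{sec:dense}

Let $p \geq \eps$. We show that $G \sim G(n,p)$ has property $\cH$ whenever it satisfies Lemma~\ref{lemma:edges}~(i) and~(ii) and the assertion of Lemma~\ref{lemma:dense-degrees}, which it does w.o.p. Write $\delta = \delta(G)$, $\Delta = \Delta(G)$, and $r = 2\lfloor \delta/2 \rfloor$, and note that $Ks \leq n^{0.51}$.

Any graph $H$ obtained from $G$ by deleting a (possibly empty) matching has the following two properties.
\begin{enumerate}[(D1)]
\item Every set $Y$ with $|Y| \geq n^{0.6}$ satisfies $e_H(Y) \geq \eps|Y|^2/4$.
\item If $|X| \leq \eps n/4$, then $H - X$ is connected.
\end{enumerate}
The first is immediate from Lemma~\ref{lemma:edges}~(ii). For the second, every component of $H - X$ has at least $\eps n/2$ vertices, and $G$ has $\Omega(n^2)$ edges between any two disjoint sets of this size.

In particular, the connectivity of $G$ exceeds its independence number. By the Chv\'atal--Erd\H{o}s theorem~\cite{ChEr}, $G$ is Hamiltonian, so it has a matching $M$ of size $\lfloor n/2 \rfloor$. Let $H = G \setminus M$ if $\delta$ is odd, and let $H = G$ otherwise.

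\begin{claim}
  \label{claim:r-factor}
  The graph $H$ has an $r$-regular spanning subgraph.
\end{claim}
\begin{proof}
  If $G$ is regular, then $H$ is $r$-regular, because $n$ is even when $\delta$ is odd. So assume that $\Delta > \delta$. In the notation of Section~\ref{sec:factors},
  \[
  \deg_G(v) - \delta \leq w(v) \leq 2(\Delta - \delta) \leq 4n^{0.51} \quad \text{for all $v$.}
  \]
  As $r$ is even, by Theorem~\ref{thm:tutte} it suffices to show that $\eta(X,Y) \geq \comp(H-X-Y) - 1$ for all disjoint $X$ and $Y$. By (D1), we always have $\comp(H-X-Y) \leq n^{0.6}$.

  Suppose first that $|X| \leq \eps n/4$. If $Y$ is empty, then $\eta(X,Y) \geq 0$ and (D2) applies. Otherwise $\eta(X,Y) \geq |Y|(r - |X|) \geq \eps n/2$.

  Suppose next that $|X| > \eps n/4$ and $|Y| \leq n^{0.9}$. By Lemma~\ref{lemma:dense-degrees},
  \[
  \eta(X,Y) \geq w(X) - w(Y) \geq (\Delta - \delta)\left(\frac{\eps n}{8\log^2 n} - 2n^{0.9}\right) \geq n^{0.9}.
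  \]
  Finally, if $|Y| > n^{0.9}$, then (D1) gives $\eta(X,Y) \geq 2e_H(Y) - w(Y) \geq n$.
\end{proof}

Let $F$ be the subgraph from Claim~\ref{claim:r-factor}. It contains all but $o(n^2)$ edges of $G$. Let $\tau$ be given by Theorem~\ref{thm:KO} for $\gamma = \eps/2$, and let $\nu = \eps\tau/10$. Consider a set $X$ with $\tau n \leq |X| \leq (1-\tau)n$. If some set $Y$ of size $\lceil \tau n/4 \rceil$ consisted of vertices with fewer than $\nu n$ $F$-neighbors in $X$, then Lemma~\ref{lemma:edges}~(ii) would give
\[
\nu n|Y| > e_F(X \setminus Y, Y) \geq \eps\tau n|Y|/2 - o(n^2),
\]
which is false. So at least $n - \tau n/2 \geq |X| + \nu n$ vertices have at least $\nu n$ $F$-neighbors in $X$, and $F$ is a robust $(\nu,\tau)$-expander. By Theorem~\ref{thm:KO}, $F$ decomposes into $\lfloor \delta/2 \rfloor$ Hamilton cycles, and these avoid $M$ when $\delta$ is odd. Thus $G$ has property $\cH$, and Theorem~\ref{thm:quant} is proved. \qed

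\end{document}
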